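\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Conservation laws with distribution-valued noise]{A note on stochastic conservation laws with distribution-valued multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an inviscid scalar conservation law on the circle, with uniformly convex flux and multiplicative noise. The noise is white in time and its spatial covariance may blow up like $|x-y|^{-\beta_0}$, which makes the It\^o correction in the entropy inequalities infinite. We construct martingale solutions for $\beta_0<1$ and prove pathwise uniqueness for $\beta_0<\frac14$.
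\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the stochastic conservation law
\begin{equation}\label{eq}
du+\partial_xA(u)\,dt=\sigma(x,u)\,\Phi\,dW,\qquad u(0)=u_0,
\end{equation}
where $u=u(t,x)$ is real valued, $x\in\T=\R/\mathbb Z$ and $u_0\in L^\infty(\T)$. The flux $A$ is uniformly convex, the main example being the Burgers flux $u^2/2$. The coefficient $\sigma$ is bounded and Lipschitz in $u$, and $W$ is a cylindrical Wiener process. We are interested in covariances $\Phi\Phi^*$ whose kernel behaves like $|x-y|^{-\beta_0}$, so that the noise is only a distribution in space.

With viscosity, such equations can be solved even for space-time white noise, see \cite{Gy}. The inviscid theory asks for much more. Early results are in \cite{HR}, and in \cite{EKMS}, \cite{Kim} for additive noise. Well-posedness with multiplicative noise is due to Feng and Nualart \cite{FN} and to Debussche and Vovelle \cite{DV}; see also \cite{CDK}, \cite{BVW}, \cite{KS1}, \cite{GH}. These papers allow general fluxes and treat higher dimensions, but the noise has to be a function with some regularity in $x$: Lipschitz in \cite{DV}, H\"older of order larger than $\frac12$ in \cite{KS1}. There are two reasons. The entropy inequalities contain the value of the covariance on the diagonal, and the doubling of variables needs the noise at nearby points to be almost the same. To our knowledge, both existence and uniqueness have been open for distribution-valued multiplicative noise, even for the Burgers equation.

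We show that \eqref{eq} has a bounded martingale solution without upward jumps for every $\beta_0<1$; the value $\beta_0=1$ corresponds to the scaling of white noise. For $\beta_0<\frac14$ we prove pathwise uniqueness in this class. As a consequence we get strong solutions, $L^1$-contraction in the mean, and convergence when a regularization of the noise is removed. Uniqueness for $\frac14\le\beta_0<1$ remains open, and we do not claim that $\frac14$ is optimal.

Since $\sigma$ is bounded, the stochastic integrals can be estimated with no information on the solution, and the a priori bounds are then obtained path by path. This technique was used for the Navier--Stokes equations in \cite{FG} and \cite{BF}, and \cite{BF} also compares two solutions in a norm of negative order. In those papers the viscosity closes the estimates. Here the a priori bounds come from the Lax--Oleinik formula, as in \cite{EKMS}, with the exponents predicted for additive noise in \cite{MHKZ}.

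For uniqueness we compare an arbitrary solution with a splitting scheme of the kind studied in \cite{HR}, \cite{Ba}, \cite{KS2}. The scheme contracts $L^1$ in the mean. Hence, as in Bressan's approach to deterministic systems \cite{Br}, it is enough to show that the error made in a time $s$ is $o(s)$. The direct estimate only gives about $s^{1/3}$ when $\beta_0$ is close to $\frac14$. The main new tool, Proposition \ref{prop-sturm}, is a stability estimate for the scheme in a weak norm, uniform in the regularization of the noise. It rests on the Sturm principle that the difference of two solutions acquires no new sign changes, see \cite{Ma}. With it, the local error improves itself until it is $o(s)$.

Section \ref{sec-mf} contains the assumptions and the notion of solution. Existence is proved in Section \ref{sec-e} and uniqueness in Section \ref{sec-u}. Two elementary lemmas are collected in the Appendix.

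\section{Mathematical framework}\label{sec-mf}
We work on the time interval $[0,1]$; any bounded interval reduces to this one by scaling. We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, and $\rho_\eps$ for a smooth, even, nonnegative mollifier supported in $[-\eps,\eps]$. A \emph{dyadic scale} is a number $2^{-n}$ with $n\ge0$. Our assumptions are the following.
\begin{enumerate}
\item[\textbf{(H1)}] $A\in C^2(\R)$ and $0<\inf A''\le\sup A''<\infty$.
\item[\textbf{(H2)}] $\sigma:\T\times\R\to\R$ is bounded and Borel, and $|\sigma(x,u)-\sigma(x,v)|\le\Lambda|u-v|$ for some $\Lambda\ge1$.
\item[\textbf{(H3)}] $W$ is a cylindrical Wiener process on a separable Hilbert space $Y$, the operator $\Phi:Y\to L^2(\T)$ is compact, and for some $\beta_0\in(0,1)$
\[
\|\Phi^*\varphi\|_Y\le C\|\varphi\|_{2/(2-\beta_0)},\qquad\varphi\in L^2(\T).
\]
\end{enumerate}
We write $\sigma(u)$ for the function $x\mapsto\sigma(x,u(x))$.

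\begin{remark}
By the Hardy--Littlewood--Sobolev inequality, \textbf{(H3)} holds if $\Phi\Phi^*$ has a kernel bounded in modulus by $C\operatorname{dist}(x,y)^{-\beta_0}$. An example is $\Phi=(1-\partial_x^2)^{-(1-\beta_0)/4}$ on $Y=L^2(\T)$. In that case $\Phi W(1)$ belongs to $H^{-g}(\T)$ only for $g>\beta_0/2$. We assume neither translation invariance of the noise nor continuity of $\sigma$ in $x$.
\end{remark}

We fix $\beta\in(\beta_0,1)$ and put
\[
\alpha=\frac{1-\beta}3,\quad H=1-\frac\beta2,\quad z=1-\alpha,\quad p=\frac1\alpha,\quad q=\frac1H,\quad\ell(\tau)=\tau^{1/z}.
\]
Then $\|\Phi^*\varphi\|_Y\le C\|\varphi\|_q$. For $\tau\le1$ the length $\ell=\ell(\tau)\le\tau$ satisfies
\begin{equation}\label{scal}
\ell/\tau=\ell^\alpha,\qquad\ell^2/\tau=\tau^{1/2}\ell^H=\ell^{1+\alpha}.
\end{equation}

Next we introduce the deterministic operators. Let $\cP$ be the space of continuous $U:\R\to\R$ such that $U(x+1)-U(x)$ is constant. Let $L$ be the Legendre transform of $A$; it satisfies \textbf{(H1)} too, and $L'=(A')^{-1}$. For $U\in\cP$ and $t>0$ set
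\[
S_tU(x)=\min_y\Big\{U(y)+tL\Big(\frac{x-y}t\Big)\Big\}.
\]
We recall some classical facts, see \cite[Chapter 3]{Ev}. The semigroup $S_t$ preserves the increment over a period and does not increase uniform distances. The smallest minimizer $y_U(x)$ is a \emph{monotone map}, by which we mean that it is nondecreasing and $y_U(x+1)=y_U(x)+1$. The function $S_tU$ is Lipschitz and
\begin{equation}\label{HL}
(S_tU)'(x)=L'\Big(\frac{x-y_U(x)}t\Big)\quad\text{for a.e. }x.
\end{equation}
If $u=U'\in L^\infty$, then $\cS_tu:=(S_tU)'$ is the entropy solution of \eqref{eq} with $\sigma=0$. The map $\cS_t$ preserves order and does not increase $L^1$ distances. We need the Sturm principle in the following form.

\begin{lemma}\label{lem-sturm}
If $U,V\in\cP$, then $S_tU-S_tV=(U-V)\circ y$ for a monotone map $y$.
\end{lemma}
\begin{proof}
Put $D=U-V$, $f=S_tU-S_tV$ and $m=\min(y_U,y_V)$. By minimality, $D(y_U(x))\le f(x)\le D(y_V(x))$. Let $y(x)$ be the first point of $[m(x),\infty)$ at which $D=f(x)$. Then $y\le\max(y_U,y_V)$ and $y(x+1)=y(x)+1$.

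Suppose that $x<x'$ and $y(x')<y(x)$. Exchanging $U$ and $V$ if necessary,
\[
y_U(x)=m(x)\le m(x')\le y(x')<y(x)\le y_V(x).
\]
Since $D<f(x)$ on $[m(x),y(x))$, we get $f(x')<f(x)$. On the other hand, on $[x,x']$ we have $y_V\ge y_V(x)>m(x')\ge m$, that is $y_U<y_V$. By \eqref{HL}, $f$ increases on $[x,x']$, a contradiction.
\end{proof}

For a dyadic scale $X$ and $D\in\cP$ we define the seminorm
\[
N_X(D)=\inf\big\{\Var_{[0,1]}F+X^{-1}\sup|D-F|\ :\ D-F\text{ is $1$-periodic}\big\},
\]
where $F$ need not be continuous. For $w\in L^1(\T)$ we write $N_X(w)$ for the seminorm of a primitive of $w$. This is a $K$-functional between measures and $W^{-1,\infty}$. The definition gives at once
\begin{equation}\label{NX}
N_X(w)\le\|w\|_1,\qquad N_{X/2}\le2N_X,\qquad\|\rho_X*w\|_1\le CN_X(w),
\end{equation}
and, for every monotone map $y$,
\begin{equation}\label{rep}
N_X(D\circ y)\le N_X(D).
\end{equation}

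As the entropy inequalities have no meaning under \textbf{(H3)}, we select solutions by a weak form of Oleinik's condition.

\begin{definition}\label{def}
Let a stochastic basis with a cylindrical Wiener process $W$ be given. A solution of \eqref{eq} is an adapted process $u$, with paths that are weakly continuous in $L^2(\T)$ and belong to $L^\infty((0,1)\times\T)$, such that almost surely
\begin{itemize}
\item for all $t\in[0,1]$ and $\varphi\in C^\infty(\T)$,
\[
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle A(u),\varphi'\rangle\,ds+\int_0^t\langle\Phi^*(\sigma(u)\varphi),dW\rangle;
\]
\item for every $t_0>0$,
\begin{equation}\label{ol}
\lim_{d\downarrow0}\ \sup_{t_0\le t\le1}\ \esssup_{x<x'<x+d}\big(u(t,x')-u(t,x)\big)^+=0.
\end{equation}
\end{itemize}
We speak of a martingale solution when the basis and $W$ are part of the unknown.
\end{definition}

\section{Existence of solutions}\label{sec-e}
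We first define a splitting scheme. Then we prove estimates that are uniform in the time step, and finally we pass to the limit.

\subsection{The approximating equation}
Let $h$ be a dyadic scale; the multiples of $h$ in $[0,1]$ are called grid times. The process $W^h=\rho_{\eps(h)}*\Phi W$ is a Wiener process in $C(\T)$. We let $\eps(h)\to0$ so slowly that
\begin{equation}\label{slow}
\max_k\sup_{kh\le t\le(k+1)h}\|W^h(t)-W^h(kh)\|_\infty\to0\quad\text{in probability}.
\end{equation}
This is possible because the fourth moment of the left-hand side is at most $Ch\,\eps(h)^{-C}$. Let $\xi_k$ be the increment of $W^h$ over $[kh,(k+1)h]$, stopped if its uniform norm reaches $1/(2\Lambda)$. The scheme is
\begin{equation}\label{scheme}
v_{k+1}=\cS_h\big(v_k+\sigma(v_k)\xi_k\big).
\end{equation}
We also write $v(kh)$ for $v_k$, and we call the addition of $\sigma(v_k)\xi_k$ a kick.

A kick multiplies the difference of two solutions $v,v'$ of \eqref{scheme} by a function with values in $[\frac12,\frac32]$ and conditional mean $1$. Therefore the scheme preserves order, and
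\begin{equation}\label{contr}
\E\|v_{k+1}-v'_{k+1}\|_1\le\E\|v_k-v'_k\|_1.
\end{equation}

In Section \ref{sec-u} we need our estimates for a larger class of sequences. Let $\chi_x$ be the periodization of $1_{[0,x]}$, or of $-1_{[x,0]}$ if $x<0$. We call $u_k=U_k'$ \emph{admissible} if it starts from $u_0$ and
\begin{equation}\label{adm}
U_{k+1}=S_h(U_k+F_k),\qquad F_k(x)=\int_{kh}^{(k+1)h}\langle\Phi^*G_t\chi_x,dW(t)\rangle.
\end{equation}
Here, on each step, $G_t$ is multiplication by a progressively measurable function bounded by $\sup|\sigma|$, possibly followed by convolution with $\rho_{\eps(h)}$. We take the version of $F_k$ that belongs to $\cP$. Both the scheme and $\cS_{kh}u_0$ are admissible.

For an interval $J=[a,b]$ with grid endpoints, and a path $\gamma$ that is affine between grid times, put
\[
I_J(\gamma)=\sum_{a\le kh<b}F_k(\gamma(kh)),\qquad\cA_J(\gamma)=\int_JL(\dot\gamma)\,dt+I_J(\gamma).
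\]
Iterating \eqref{adm} we obtain
\begin{equation}\label{var}
U(b,x)=\min_{\gamma(b)=x}\big\{U(a,\gamma(a))+\cA_{[a,b]}(\gamma)\big\}.
\end{equation}

\subsection{Tightness}
We denote by $\K\ge1$ a random variable which may change from line to line. It may depend on $h$ and on the admissible sequences at hand, but each of its moments is bounded independently of them. The next lemma is the only probabilistic input to the spatial estimates.

\begin{lemma}\label{lem-lines}
There is a random variable $K$ of the type $\K$ with the following property. Let $R\ge1$ and $|J|\le\tau\le1$. Let $\lambda,\lambda'$ be affine functions with slopes in $[-R,R]$ and $d:=\max_J|\lambda-\lambda'|\le4R\tau$. Then
\[
|I_J(\lambda)-I_J(\lambda')|\le KR\,\tau^{1/2}d^H.
\]
\end{lemma}
\begin{proof}
Put $H_0=1-\beta_0/2$ and $\eta=(H_0-H)/2$. Let first $J$ be a dyadic interval, and parametrize $\lambda$ by its two endpoint values. By \textbf{(H3)} and the Burkholder--Davis--Gundy inequality,
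\[
\|I_J(\lambda)-I_J(\lambda')\|_{L^m(\Omega)}\le C_m|J|^{1/2}d^{H_0},\qquad d\le1.
\]
By Kolmogorov's theorem, the H\"older seminorm of order $H_0-\eta$ of $I_J$ on a unit square has $L^m(\Omega)$ norm at most $C_m|J|^{1/2}$. As $I_J(\lambda+1)-I_J(\lambda)$ does not depend on $\lambda$, only $O(R)$ squares are needed to cover slopes in $[-R,R]$. We take $m>1/\eta$ and sum the $m$-th powers over these squares, over dyadic $J$ and over $R=1,2,4,\dots$. This shows that all the seminorms are at most $\K R^\eta|J|^{1/2-\eta}$.

A general $J$ is a union of dyadic intervals, at most two of each length. Moreover, the segment from $\lambda$ to $\lambda'$ meets $O(1+d)$ squares. Hence
\[
|I_J(\lambda)-I_J(\lambda')|\le\K R^\eta\tau^{1/2-\eta}(1+d)^{1-H_0+\eta}d^{H_0-\eta}.
\]
It remains to use $d/\tau\le4R$ and $1-H_0+3\eta\le1$.
\end{proof}

\begin{lemma}\label{lem-min}
Let $\gamma$ be a minimizer in \eqref{var} on $[0,t]$. Let $J\subset[0,t]$ be a grid interval of length $\tau$, and let $\lambda_J$ be the chord of $\gamma$ over $J$. Then
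\[
|\dot\gamma|\le\K,\qquad|\dot\gamma-\dot\lambda_J|\le\K\ell(\tau)^\alpha\ \text{ on }J,\qquad\cA_J(\lambda_J)-\cA_J(\gamma)\le\K\ell(\tau)^{1+\alpha},
\]
where $\K$ does not depend on $t$, $\gamma$ or $J$.
\end{lemma}
\begin{proof}
Let $R=1+\max|\dot\gamma|$, $B=(KR)^{1/(2-H)}$ and $\Delta(J)=\cA_J(\lambda_J)-\cA_J(\gamma)\ge0$. If $\tau=h$, then $\Delta(J)=0$. Otherwise we split $J$ into grid intervals $J_1,J_2$ of length at least $\tau/3$. Let $d$ be the value of $|\gamma-\lambda_J|$ at their common endpoint. By Lemma \ref{lem-lines} and the uniform convexity of $L$,
\[
\Delta(J)\le\Delta(J_1)+\Delta(J_2)+2KR\tau^{1/2}d^H-2c\,d^2/\tau
\]
for some $c>0$. Young's inequality and \eqref{scal} give
\[
\Delta(J)+c\,d^2/\tau\le\Delta(J_1)+\Delta(J_2)+CB^2\ell(\tau)^{1+\alpha}.
\]
Since $\ell(\tau)^{1+\alpha}$ is a power of $\tau$ with exponent larger than one, induction yields $\Delta(J)\le CB^2\ell(\tau)^{1+\alpha}$. It follows that $d\le CB\ell(\tau)$, so $|\dot\lambda_{J_i}-\dot\lambda_J|\le CB\ell(\tau)^\alpha$. Summing over successive subdivisions, we get $|\dot\gamma-\dot\lambda_J|\le CB\ell(\tau)^\alpha$ on $J$.

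We still have to bound $R$. Let $\lambda$ be the chord over $[0,t]$. We compare $\gamma$ with the constant path and divide by $t$. As $H>\frac12$, we find
\[
L(\dot\lambda)-L(0)\le\|u_0\|_\infty|\dot\lambda|+KR|\dot\lambda|^H+CB^2.
\]
Thus $|\dot\lambda|$, and hence $R$, is at most $C(\|u_0\|_\infty+B)$. Since $1/(2-H)<1$, this gives $R\le C(\|u_0\|_\infty+K^{1/(1-H)})$.
\end{proof}

This proof is pathwise. Hence it also applies to a sequence started at a later grid time from a random datum bounded by $\K$.

\begin{proposition}\label{prop-reg}
i) An admissible sequence satisfies, at grid times $t>0$,
\begin{equation}\label{reg}
\|u(t)\|_\infty\le\K,\qquad u(t,x+d)-u(t,x)\le\K\,(d^\alpha+d/t),\quad0<d\le1.
\end{equation}
ii) If two admissible sequences $u,v$ agree at time $a$, then, with $\ell=\ell(s)$,
\begin{equation}\label{graph}
u(a+s,x)\le v(a+s,x-\ell)+\K\ell^\alpha.
\end{equation}
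Both statements hold for a.e.\ $x$.
\end{proposition}
\begin{proof}
i) By \eqref{HL}, $A'(u(t,x))$ is the final velocity of a minimizer ending at $x$. This gives the first bound. Taking the smallest minimizer at each step, we obtain ordered paths ending at $x$ and at $x+d$. On $[t-\tau,t]$ the chord slope of the second exceeds that of the first by at most $d/\tau$. If $d^z\ge h$, we take $\tau$ comparable to $\min(t,d^z)$ and apply Lemma \ref{lem-min}. If $d^z<h$, we take $\tau=h$. Then the chord slopes are the final velocities, and $d/h\le d^\alpha$.

ii) Put $x'=x-\ell$. Let $y$ and $y'$ be the positions at time $a$ of minimizers for $u$ and $v$ that end at $x$ and $x'$ respectively. Let $\lambda_{y,x}$ be the segment from $(a,y)$ to $(a+s,x)$. By Lemma \ref{lem-min} and \eqref{var},
\begin{align*}
U(a,y)+\cA^u(\lambda_{y,x})&\le U(a,y')+\cA^u(\lambda_{y',x})+\K\ell^{1+\alpha},\\
V(a,y')+\cA^v(\lambda_{y',x'})&\le V(a,y)+\cA^v(\lambda_{y,x'})+\K\ell^{1+\alpha}.
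\end{align*}
When we add these inequalities, the terms $U(a,\cdot)$ and $V(a,\cdot)$ cancel. If $d=y'-y>0$, the convexity of $L$ and Lemma \ref{lem-lines} give
\[
c\,\ell d/s\le\K(s^{1/2}d^H+\ell^{1+\alpha}).
\]
By \eqref{scal} and $H<1$, we get $y'-y\le\K\ell$ in every case. Hence $(x-y)/s\le(x'-y')/s+\K\ell^\alpha$, and Lemma \ref{lem-min} gives \eqref{graph}.
\end{proof}

We apply \eqref{graph} in both directions, with $a=0$ and $v=\cS_tu_0$. Since $\cS_t$ commutes with translations and contracts $L^1$, we obtain
\begin{equation}\label{init}
\|u(t)-\cS_tu_0\|_1\le\K\ell(t)^\alpha+2\|u_0(\cdot+\ell(t))-u_0\|_1.
\end{equation}

Now let $v^h$ be the solution of \eqref{scheme} starting from $u_0$, interpolated linearly in time. It satisfies
\begin{equation}\label{dweak}
v_{k+1}-v_k=\sigma(v_k)\xi_k-\partial_x\int_0^hA\big(\cS_\tau(v_k+\sigma(v_k)\xi_k)\big)\,d\tau.
\end{equation}
By \textbf{(H3)}, the Fourier coefficients of the martingale term have uniformly bounded rates of quadratic variation. Together with \eqref{reg}, this gives
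\begin{equation}\label{time}
\E\|v^h(t)-v^h(s)\|_{H^{-1}(\T)}^m\le C_m|t-s|^{m/2}.
\end{equation}
Hence the laws of $v^h$ are tight in $C([0,1];H^{-2}(\T))$.

\subsection{Convergence}
\begin{theorem}\label{th-e}
Assume \textbf{(H1)}--\textbf{(H3)} and let $u_0\in L^\infty(\T)$. Then \eqref{eq} has a martingale solution. Its paths belong to $C([0,1];L^2(\T))$ and satisfy \eqref{reg}, where $\alpha$ can be chosen arbitrarily close to $(1-\beta_0)/3$.
\end{theorem}
\begin{proof}
Let $\K_h$ be the constant in \eqref{reg} and \eqref{init} for $v^h$. We regard $W$ as a continuous process in a Hilbert--Schmidt extension of $Y$. By the Skorokhod theorem we may assume that, along a subsequence, copies of $(v^h,\K_h,W)$ converge almost surely to a limit $(u,\K,W)$. The limit satisfies \eqref{reg} and \eqref{init}, and hence \eqref{ol}. Moreover, $W$ is a Wiener process for the filtration generated by $(u,W)$, because independence of the increments passes to the limit.

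Fix $t_0>0$. By Lemma \ref{lem-osc}, almost surely the functions $v^h(t)$, $t\ge t_0$, stay in a compact subset of $L^2$ that is bounded in $L^\infty$. Thus $v^h\to u$ in $C([t_0,1];L^2)$. Continuity of $u$ at $t=0$ follows from \eqref{init}. By compactness and \eqref{slow},
\[
\max_{kh\ge t_0}\ \sup_{\tau\le h}\|\cS_\tau(v_k+\sigma(v_k)\xi_k)-v_k\|_1\to0\quad\text{in probability}.
\]
So the flux terms in \eqref{dweak}, summed over $k$ and tested with $\varphi$, converge to $\int_0^t\langle A(u),\varphi'\rangle ds$.

The martingale term is a stochastic integral. Its integrand is $\Phi^*\rho_{\eps(h)}*(\sigma(v_k)\varphi)$, unless some increment has been stopped, which has vanishing probability. This integrand tends to $\Phi^*(\sigma(u)\varphi)$ in $L^2(0,1;Y)$ in probability. When the integrands converge in this sense and the Wiener processes converge uniformly in probability, the stochastic integrals converge in $L^2(0,1)$ in probability \cite[Lemma 2.1]{DGT}. This proves the weak formulation for a.e.\ $t$, and for all $t$ by continuity.
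\end{proof}

\section{Pathwise uniqueness for $\beta_0<\frac14$}\label{sec-u}
Pathwise uniqueness means that two solutions on the same stochastic basis, with the same $W$ and $u_0$, are indistinguishable. It is a consequence of the convergence of the scheme to every solution.

\begin{theorem}\label{th-u}
Assume \textbf{(H1)}--\textbf{(H3)} with $\beta_0<\frac14$, and let $u$ be any solution of \eqref{eq}. Then $\E\|v^h(t)-u(t)\|_1\to0$ as $h\to0$, for every dyadic rational $t\in[0,1]$. In particular, pathwise uniqueness holds.
\end{theorem}

In this section we take $\beta\in(\beta_0,\frac14)$, so that $\beta<\frac14<\alpha$.

\subsection{The local error}
Let $u$ be a solution and put
\[
Z_{s,t}(x)=\int_s^t\langle\Phi^*(\sigma(u)\chi_x),dW\rangle.
\]
Let $u^h=(U^h)'$ be the admissible sequence with $F_k=Z_{kh,(k+1)h}$. We show that $u^h$ approximates $u$. The proof adapts the fact that semiconcave a.e.\ solutions of convex Hamilton--Jacobi equations are viscosity solutions \cite{CS}, and it leads to a local expansion in the manner of Davie \cite{Da}.

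\begin{lemma}\label{lem-uh}
The solution $u$ satisfies \eqref{reg}. Let $t_h$ denote the last grid time not exceeding $t$. For every $t_0>0$ and $m<\infty$,
\[
\sup_{t_0\le t\le1}\|u(t)-u^h(t_h)\|_2\to0\quad\text{in }L^m(\Omega).
\]
\end{lemma}
\begin{proof}
We argue pathwise, and the constants in this proof are random. By Kolmogorov's theorem, for a small $\eta>0$,
\begin{equation}\label{Z}
|Z_{s,t}(x)-Z_{s,t}(y)|\le C|t-s|^{1-H+\eta}\big(|x-y|^H+|x-y|\big).
\end{equation}
By the weak formulation and the stochastic Fubini theorem, the function $U(t)=U_0-\int_0^tA(u)\,d\tau+Z_{0,t}$ is a primitive of $u(t)$. We claim that
\begin{equation}\label{davie}
\sup_x\big|U(t,x)-S_{t-s}(U(s)+Z_{s,t})(x)\big|\le C(t-s)^{1+\eta}.
\end{equation}
It suffices to prove this for $s>0$, with $C$ independent of $s$.

Let the superscript $\eps$ denote the average over $[x-\eps,x+\eps]$. For a Lipschitz path $\gamma$, telescoping along dyadic partitions of $[s,t]$ gives
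\begin{equation}\label{chain}
\begin{split}
U^\eps(t,\gamma(t))={}&(U(s)+Z_{s,t})^\eps(\gamma(s))\\
&+\int_s^t\big(u^\eps\dot\gamma-A(u)^\eps\big)(\tau,\gamma(\tau))\,d\tau+O\big((t-s)^{1+\eta}\big).
\end{split}
\end{equation}
Indeed, by \eqref{Z}, the $n$-th refinement changes $\sum_iZ^\eps_{\tau_i,\tau_{i+1}}(\gamma(\tau_i))$ by at most $C2^{-n\eta}(t-s)^{1+\eta}$. Here $C$ depends on the Lipschitz constant of $\gamma$ but not on $\eps$.

Let $y$ be a minimizer in the definition of $S_{t-s}(U(s)+Z_{s,t})(x)$. Comparison with the point $x$ and \eqref{Z} show that $|x-y|\le C(t-s)$. We use the segment from $y$ to $x$ in \eqref{chain}, together with $u\dot\gamma-A(u)\le L(\dot\gamma)$. Letting $\eps\to0$ gives the upper bound for $U(t,x)$ in \eqref{davie}.

For the lower bound, put $b=A'(u^\eps)$, and let $\gamma$ solve $\dot\gamma=b(\tau,\gamma)$ with $\gamma(t)=x'\in[x,x+\eps]$. The integrand in \eqref{chain} is now $L(\dot\gamma)-\big(A(u)^\eps-A(u^\eps)\big)$. By \eqref{ol} there are numbers $m_\eps\to0$ such that, for $\tau\ge s$, the function $u(\tau)$ rises by at most $m_\eps$ over distances up to $2\eps$. Its oscillation on $[y-\eps,y+\eps]$ is then at most $u(\tau,y-\eps)-u(\tau,y+\eps)+2m_\eps$. Using \textbf{(H1)} we get, almost everywhere,
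\[
A(u)^\eps-A(u^\eps)\le C_1m_\eps-C_2\,\eps\,\partial_xb,\qquad C_1,C_2>0.
\]
The bi-Lipschitz map $x'\mapsto\gamma(s)$ has Jacobian $\exp(-\int_s^t\partial_xb\,d\tau)$, and it sends $[x,x+\eps]$ to an interval of bounded length. Hence this Jacobian is at most $C/\eps$ on a set of $x'$ of positive measure. Along almost all the corresponding paths,
\[
\int_s^t\big(A(u)^\eps-A(u^\eps)\big)\,d\tau\le C_1m_\eps+C_2\eps\log(C/\eps)\to0.
\]
Jensen's inequality for $L$ completes the proof of \eqref{davie}.

We sum \eqref{davie} over the steps and use that $S_h$ is a contraction. This gives $|U^h-U|\le Ch^\eta$ at grid times. So $u$ inherits \eqref{reg}, with the lower limit of the constants for $u^h$, whose moments are finite by Fatou's lemma. By Lemma \ref{lem-osc}, $u$ is continuous in $L^2$ for $t>0$, and the convergence in the statement holds in probability. The bound $\|u\|_\infty+\|u^h\|_\infty\le\K$ gives convergence in $L^m(\Omega)$.
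\end{proof}

We fix a dyadic rational $t_0>0$, on which $C$ and $\K$ may now depend. For a grid time $a$, let $v^{h,a}$ equal $u^h$ up to time $a$ and follow \eqref{scheme} afterwards. This sequence is admissible. Put $w^a=u^h-v^{h,a}$. For dyadic scales $X,s$ and $1\le r\le2$ we define the local errors
\[
e(X,s)=\limsup_{h\to0}\,\sup_{a,t}\E N_X(w^a(t)),\qquad
\delta_r(s)=\limsup_{h\to0}\,\sup_{a,t}\|w^a(t)\|_{L^r(\Omega\times\T)}.
\]
The suprema are over grid times with $t_0\le a\le t\le a+s$. Our goal is $\delta_1(s)=o(s)$.

For such $a$ and $t$, \eqref{graph} gives $|w^a(t)|\le\osc_\ell u^h(t)+\osc_\ell v^{h,a}(t)+\K\ell^\alpha$, where $\ell=\ell(s)$ and $\osc_\ell$ is defined in the Appendix. By Lemma \ref{lem-osc},
\begin{equation}\label{apriori}
\|w^a(t)\|_1\le\K\ell(s)^\alpha,\qquad\|w^a(t)\|_p\le\K\ell(s)^\alpha\log(2/s).
\end{equation}
We shall prove three inequalities between $e$ and $\delta_r$. The first one is an interpolation.

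\begin{lemma}\label{lem-int}
Let $1\le r\le2$ and $\theta=1-\alpha(r-1)/z$. Then
\[
\delta_r(s)\le C\sum_{X\le\ell(s)}\log(2/X)\Big[\min\big(e(X,s),X^\alpha\big)^\theta X^{1-\theta}\Big]^{1/r},
\]
where the sum is over dyadic scales.
\end{lemma}
\begin{proof}
Let $X_0$ be the largest scale in the sum. For $w=w^a(t)$ write
\[
w=\rho_{X_0}*w+\sum_{X\le X_0}(\rho_{X/2}-\rho_X)*w.
\]
We use \eqref{NX}, \eqref{apriori} and Lemma \ref{lem-osc}. A term $f$ of scale $X$ has norm at most $C\min(\E N_X(w),X^\alpha)$ in $L^1(\Omega\times\T)$, and at most $CX^\alpha\log(2/X)$ in $L^p(\Omega\times\T)$. Since $r=\theta+p(1-\theta)$, H\"older's inequality gives $\int|f|^r\le(\int|f|)^\theta(\int|f|^p)^{1-\theta}$. The resulting series is dominated by $\sum X^\alpha\log(2/X)$, so the upper limit in $h$ can be taken term by term.
\end{proof}

The second inequality compares $w^a$ with the stochastic integral that drives it.

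\begin{lemma}\label{lem-base}
With $\omega=\frac{11}{24}$ we have
\[
e(X,s)\le C\big(X^{-1}s^{1+\omega}+X^{-\beta/2}s^{1/2}\delta_2(s)\big).
\]
\end{lemma}
\begin{proof}
We may assume that $s$ is small. Let $\tilde F_k$ be the difference of the forcings of $u^h$ and $v^{h,a}$ in \eqref{adm}. Let $\tilde I$ be the corresponding difference of the sums $I_{[a,t]}$, and let $\tilde Z(x)$ be the value of $\tilde I$ on the constant path $x$.

If $E$ is the arc between $x$ and $x'$, with $|x-x'|\le1$, the integrand of $\tilde F_k(x')-\tilde F_k(x)$ has $Y$-norm at most
\begin{equation}\label{qv}
C\|w^a(kh)1_E\|_q+\zeta_h.
\end{equation}
Here $\zeta_h$ is a constant times the sum of three terms: the supremum in Lemma \ref{lem-uh}, the operator norm of $\Phi-\rho_{\eps(h)}*\Phi$, and the indicator that some increment is stopped. By Lemma \ref{lem-uh}, the compactness of $\Phi$ and \eqref{slow}, $\zeta_h\to0$ in every $L^m(\Omega)$.

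Let $D$ be the difference of the two primitives at time $t$. They agree at time $a$, and $D-\tilde Z$ is periodic. In formula \eqref{var} for each sequence, we use the chord of a minimizer of the other one. With $\ell=\ell(s)$, Lemma \ref{lem-min} gives
\[
|D(x)-\tilde Z(x)|\le\K\ell^{1+\alpha}+\sup\big\{|\tilde I(\lambda)-\tilde Z(x)|:\lambda\text{ affine},\ \lambda(t)=x,\ |\dot\lambda|\le\K\big\}.
\]
We round $x\in[0,1]$ to a multiple of $\ell$, and $\dot\lambda$ to a multiple of $\ell^\alpha$. By Lemma \ref{lem-lines} this costs another $\K\ell^{1+\alpha}$.

Fix $\eta>0$. By Lemma \ref{lem-lines} and the moment bounds, the event $\{\K>s^{-\eta}\}$ contributes $O(s^2)$ to the expectation. Outside this event, at most $s^{-C}$ deterministic lines have to be considered. For each of them, $\tilde I(\lambda)-\tilde Z(\lambda(t))$ is a stochastic integral to which \eqref{qv} applies with $|E|\le2s^{1-\eta}$. We have $\|w1_E\|_q\le|E|^{H-\alpha}\|w\|_p$. So, by \eqref{apriori}, the $L^m(\Omega)$ norm of this integral is at most
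\[
C_m\,s^{1/2}s^{(1-\eta)(H-\alpha)}\ell^\alpha\log(2/s)+o(1)\qquad(h\to0).
\]
For $\eta=0$ the exponent of $s$ equals $1+\frac32\alpha+\alpha^2/z$, which exceeds $1+\omega$ because $\alpha>\frac14$. Also $\ell^{1+\alpha}\le s^{5/3}$. Taking $\eta$ small and then $m$ large, we conclude that
\[
\E\sup|D-\tilde Z|\le Cs^{1+\omega}+o(1).
\]

Since $N_X(D)\le X^{-1}\sup|D-\tilde Z|+N_X(\tilde Z)$, it remains to estimate $N_X(\tilde Z)$. We use Lemma \ref{lem-haar} and its notation. If $|E|=d$, then $\|w1_E\|_q^2\le d^{1-\beta}\|w1_E\|_2^2$. Thus \eqref{qv} gives
\[
\limsup_{h\to0}\sup_{a,t}\E\,n_d(\tilde Z)^2\le Cd^{1-\beta}s\,\delta_2(s)^2.
\]
Moreover $\E\,n_d(\tilde Z)^2\le Cd^{1-\beta}$ for all $h$, because $\sigma$ is bounded. We can therefore sum over $d\le X$ and obtain the second term in the statement.
\end{proof}

\subsection{Stability of the scheme in the weak norm}
Two features of the next estimate are essential. The factor in front of the initial term is exactly one, and $C$ does not depend on $h$ or $\eps(h)$.

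\begin{proposition}\label{prop-sturm}
Let $v,v'$ be adapted solutions of \eqref{scheme} from a grid time $b$ on, with data in $L^\infty(\T)$, and let $w=v-v'$. Suppose that $w(b)$ is constant on each of $n$ equal subintervals of $[0,1]$, where $n$ is a power of two. Then, for grid times $t\in[b,b+s]$,
\[
\E N_X(w(t))\le\E N_X(w(b))+C\log(2n)\,X^{-\beta/2}s^{1/2}\max_{b\le kh\le t}\|w_k\|_{L^{1+\beta}(\Omega\times\T)}.
\]
\end{proposition}
\begin{proof}
Until the last step we work conditionally on the past at time $b$. Let $D$ be the difference of the primitives, and put $\mu=X\|w(b)\|_1$. We may assume $\mu>0$.

\emph{Step 1: intervals of constant sign.}
We cut $[0,1]$ into $1/X$ consecutive \emph{blocks}, on each of which $|w(b)|$ has integral $\mu$. We cut each block at the points $j/n$, and add intervals of length zero, so that it consists of exactly $n$ intervals. Extending by periodicity, we get points $x_i\le x_{i+1}$ with $x_{i+N}=x_i+1$, where $N=n/X$. Choose signs $\epsilon_i$ such that $\epsilon_iw(b)\ge0$ on $E_i=[x_{i-1},x_i]$.

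Now we let these points move. A kick leaves them fixed, and it does not change the sign of $w$. By Lemma \ref{lem-sturm}, the step $S_h$ replaces $D$ by $D\circ y$. We then replace $x_i$ by $\sup\{x:y(x)\le x_i\}$. The map $y$ sends the interior of the new $E_i$ into the old $E_i$. Hence the points $x_i$ are adapted, and:
\begin{itemize}
\item $\epsilon_iw\ge0$ on $E_i$ at all times;
\item an interval of length zero keeps length zero;
\item if $E_i$ has positive length after the step $S_h$, the new range of $D$ on $E_i$ is contained in the old one.
\end{itemize}
Let $M_i$ be the martingale that starts from zero and has increments $\int_{E_i}(\sigma(v_k)-\sigma(v'_k))\xi_k\,dx$. A kick changes the mass $m_i=\int_{E_i}|w|\,dx$ by the increment of $\epsilon_iM_i$, and the step $S_h$ does not increase it. Therefore
\begin{equation}\label{mass}
0\le m_i(t_2)\le m_i(t_1)+\epsilon_i\big(M_i(t_2)-M_i(t_1)\big),\qquad t_1\le t_2.
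\end{equation}

\emph{Step 2: reduction to the martingales.}
Let $\Xi_i$ be the total amount that the kicks have added to $D$ at the moving point $x_i$, so that $\Xi_i-\Xi_{i-1}=M_i$. Put $\hat D_i=D(b,x_i(b))+\Xi_i$. As long as $E_i$ has positive length,
\[
\epsilon_i\hat D_{i-1}\le\epsilon_iD\le\epsilon_i\hat D_i\quad\text{on }E_i.
\]
Indeed, this holds at time $b$. A kick adds the same amount to $\hat D_j$ and to $D(x_j)$, and it keeps $D$ monotone on $E_i$. The step $S_h$ only shrinks the range.

Let $\hat D$ and $\Xi$ be the piecewise affine functions that take the values $\hat D_i(t)$ and $\Xi_i(t)$ at the points $i/N$. The functions $\hat D$ and $D(t)$ have the same increment over a period. By the above inequalities and the monotonicity of $D(t)$ on each $E_i$, the function $D(t)$ is the composition of $\hat D$ with a monotone map. Likewise, $\hat D-\Xi$ is the composition of $D(b)$ with a monotone map. By \eqref{rep},
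\[
N_X(w(t))\le N_X(w(b))+N_X(\Xi).
\]

\emph{Step 3: estimate of $\Xi$.}
Let $T_j$ be the first grid time at which the total mass of the $j$-th block is at least $2\mu$. Up to and including time $T_j$ this mass is at most $3\mu$. We write $\Xi=\Xi'+\Xi''$, where the $i$-th increment of $\Xi'$ is $M_i(t\wedge T_j)$ for $i$ in the $j$-th block.

Let $E$ be a union of some intervals $E_i$ of the $j$-th block, and consider a sum of the corresponding $M_i$ with arbitrary fixed signs. Before $T_j$, each increment of this sum has conditional variance at most
\begin{equation}\label{vari}
Ch\|w_k1_E\|_q^2\le Ch\Big(\int_E|w_k|\Big)^{1-\beta}\int_E|w_k|^{1+\beta}\le Ch\mu^{1-\beta}\int_E|w_k|^{1+\beta}.
\end{equation}
The last expression is additive in $E$. Put
\[
\Theta=\mu^{1-\beta}\sum_{b\le kh<t}h\,\E\|w_k\|_{1+\beta}^{1+\beta}.
\]
Then $\E\,n_d(\Xi')^2\le C\Theta$ for each dyadic scale $d\in[1/N,X]$, and Lemma \ref{lem-haar} gives
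\[
\E N_X(\Xi')\le C\log(2n)X^{-1/2}\Theta^{1/2}.
\]

We estimate $\Xi''$ by its variation. The variable $\epsilon_i(M_i(t)-M_i(t\wedge T_j))$ has mean zero. By \eqref{mass} it is bounded below by $-m_i(T_j)1_{\{T_j\le t\}}$. Its $L^1(\Omega)$ norm is thus at most $2\E[m_i(T_j)1_{\{T_j\le t\}}]$, and
\[
\E N_X(\Xi'')\le6\mu\sum_j\mathbb P(T_j\le t).
\]
On $\{T_j\le t\}$, \eqref{mass} shows that the sum of $\epsilon_iM_i(t\wedge T_j)$ over the $j$-th block is at least $\mu$. We apply Markov's inequality for the first moment, the Cauchy--Schwarz inequality and \eqref{vari}. This gives $\mu\sum_j\mathbb P(T_j\le t)\le CX^{-1/2}\Theta^{1/2}$.

\emph{Step 4: conclusion.}
We have bounded the conditional expectation of $N_X(\Xi)$ by
\[
C\log(2n)X^{-\beta/2}\|w(b)\|_1^{(1-\beta)/2}\Big(\sum_{b\le kh<t}h\,\E\big[\|w_k\|_{1+\beta}^{1+\beta}\,\big|\,\mathcal F_b\big]\Big)^{1/2}.
\]
The statement follows on taking expectations and using the Cauchy--Schwarz and Jensen inequalities.
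\end{proof}

This yields the third inequality.

\begin{lemma}\label{lem-double}
For $s\le\frac12$,
\[
e(X,2s)\le2e(X,s)+C\log(2/s)\,X^{-\beta/2}s^{1/2}\big(\delta_{1+\beta}(2s)+s^2\big).
\]
\end{lemma}
\begin{proof}
Let $b=a+s\le t\le a+2s$. Then $w^a(t)=w^b(t)+w(t)$, where $w=v^{h,b}-v^{h,a}$. From time $b$ on, $w$ is the difference of two solutions of the scheme, and $w(b)=w^a(b)$. Since $w=w^a-w^b$, its norm in $L^{1+\beta}(\Omega\times\T)$ is at most $2\delta_{1+\beta}(2s)+o(1)$ on $[b,b+s]$.

Let $\bar w$ be obtained by averaging $w(b)$ over $n=s^{-48}$ equal intervals. Let $v'$ be the solution of the scheme that starts at time $b$ from $v^{h,b}(b)-\bar w$. By Lemma \ref{lem-osc} and \eqref{contr}, $\E\|v'-v^{h,a}\|_1\le Cn^{-\alpha}\le Cs^{12}$ from time $b$ on. Both sequences are bounded by $\K$. By interpolation between $L^1$ and $L^3$, their distance in $L^2(\Omega\times\T)$ is at most $Cs^3$. We conclude by applying Proposition \ref{prop-sturm} to $v^{h,b}$ and $v'$.
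\end{proof}

\subsection{Proof of Theorem \ref{th-u}}
Let $s_0\le s$ be dyadic scales. We apply Lemma \ref{lem-base} at the scale $s_0$ and then Lemma \ref{lem-double} repeatedly. This gives
\begin{equation}\label{master}
\begin{split}
\frac{e(X,s)}s\le{}&C\frac{s_0^\omega}X+CX^{-\beta/2}\frac{\delta_2(s_0)}{\sqrt{s_0}}\\
&+CX^{-\beta/2}\sum_{s_0<\tau\le s}\log(2/\tau)\,\frac{\delta_{1+\beta}(\tau)+\tau^2}{\sqrt\tau},
\end{split}
\end{equation}
where $\tau$ runs over dyadic scales.

\emph{Step 1: $\delta_2(s)=O(s^{\kappa'})$ for some $\kappa'>\frac12$.}
Let $\kappa$ be the supremum of the exponents $\kappa'$ for which $\delta_2(s)=O(s^{\kappa'})$. By \eqref{apriori}, $\kappa\ge\alpha/z>\frac13$. Suppose that $\kappa\le\frac12$. Since $\delta_{1+\beta}\le\delta_2$, \eqref{master} gives, for every $\eta>0$,
\[
e(X,s)\le C_\eta\,s\big(X^{-1}s_0^\omega+X^{-\beta/2}s_0^{\kappa-1/2-\eta}\big).
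\]
For $X\le\ell(s)$, let $s_0$ be the largest dyadic scale not exceeding $X^{H/(\omega+1/2-\kappa)}$. This exponent is larger than one, because $H>\frac78$ and $\omega+\frac12-\kappa<\frac58$. Hence $s_0\le s$. We obtain, again for every $\eta>0$,
\[
e(X,s)\le C_\eta\,sX^{-\nu(\kappa)-\eta},\qquad\nu(\kappa)=1-\frac{H\omega}{\omega+\frac12-\kappa}.
\]
Now we use Lemma \ref{lem-int} with $r=2$, so that $\theta=(1-2\alpha)/z$. We have $\nu(\kappa)<\frac12<\alpha/(1-2\alpha)$, and therefore $1-\theta-\theta\nu(\kappa)>0$. So the series is controlled by its term with $X$ comparable to $\ell(s)$, and
\[
\kappa\ge\Gamma(\kappa):=\frac\theta2+\frac{1-\theta-\theta\nu(\kappa)}{2z}.
\]
Since $\nu(\frac12)=\beta/2$ and $\alpha>\frac14$, a computation gives
\[
\Gamma\big(\tfrac12\big)=\frac{1+2\alpha}{4(1-\alpha)}>\frac12.
\]
Moreover, on $[\frac13,\frac12]$,
\[
\Gamma'\le\frac{1-2\alpha}{2z^2}\cdot\frac1\omega\le\frac49\cdot\frac{24}{11}<1.
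\]
Hence $\Gamma(\kappa)-\kappa\ge\Gamma(\frac12)-\frac12>0$, a contradiction.

\emph{Step 2: $\delta_1(s)=o(s)$.}
Let $\bar\kappa$ be the supremum of the exponents $\kappa'\le2$ for which $\delta_{1+\beta}(s)=O(s^{\kappa'})$. By Step 1, $\bar\kappa>\frac12$, and we can let $s_0\to0$ in \eqref{master}. For $\frac12<\kappa'<\bar\kappa$ we get
\[
e(X,s)\le CX^{-\beta/2}s^{\kappa'+1/2}.
\]
Define $X_*$ by $X_*^{\alpha+\beta/2}=s^{\kappa'+1/2}$. We use Lemma \ref{lem-int} with $r=1+\beta$, so that $\theta=1-\alpha\beta/z$. For $X\le X_*$ we bound the terms by $CX^\alpha\log(2/X)$. For $X\ge X_*$ we insert the last estimate of $e(X,s)$. The exponent of $X$ inside the bracket is then
\[
1-\theta-\frac{\theta\beta}2=-\frac{\beta^2}2<0.
\]
Both parts of the series are therefore at most $CX_*^\alpha\log(2/s)$. It follows that
\[
\bar\kappa\ge\min\Big(2,\ \frac{\alpha(\bar\kappa+\frac12)}{\alpha+\beta/2}\Big),
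\]
and so $\bar\kappa\ge\min(2,\alpha/\beta)>1$. Thus $\delta_1(s)\le\delta_{1+\beta}(s)=o(s)$.

\emph{Step 3: summing the local errors.}
Let $t\ge t_0$ be a dyadic rational. For $a+s\le t$, \eqref{contr} gives
\[
\E\|v^{h,a+s}(t)-v^{h,a}(t)\|_1\le\E\|w^a(a+s)\|_1.
\]
We sum over $a=t_0,t_0+s,\dots$ and get, for small $s$,
\[
\limsup_{h\to0}\E\|u^h(t)-v^{h,t_0}(t)\|_1\le\delta_1(s)/s.
\]
By Step 2 the left-hand side is zero. Furthermore, by \eqref{contr} and \eqref{init},
\begin{align*}
\E\|v^{h,t_0}(t)-v^h(t)\|_1&\le\E\|u^h(t_0)-v^h(t_0)\|_1\\
&\le C\ell(t_0)^\alpha+4\|u_0(\cdot+\ell(t_0))-u_0\|_1,
\end{align*}
where $C$ does not depend on $t_0$. We use Lemma \ref{lem-uh} and let $t_0\to0$. This proves that $\E\|v^h(t)-u(t)\|_1\to0$.

The scheme depends only on $u_0$ and $W$. Hence two solutions agree almost surely at all dyadic rational times, and at all times by weak continuity. \qed

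\medskip
Theorems \ref{th-e} and \ref{th-u} together give our final result.

\begin{theorem}
Assume \textbf{(H1)}--\textbf{(H3)} with $\beta_0<\frac14$. On every stochastic basis and for every $u_0\in L^\infty(\T)$, equation \eqref{eq} has a unique solution $u$. It is adapted to the completed filtration of $W$. Moreover:

i) two solutions satisfy $\E\|u(t)-u'(t)\|_1\le\|u_0-u_0'\|_1$, and $u_0\le u_0'$ implies $u\le u'$;

ii) the solutions $u^{(n)}$ obtained by replacing $\Phi$ with $\rho_{1/n}*\Phi$ converge to $u$ in probability in $C([t_0,1];L^2(\T))$, for every $t_0>0$.
\end{theorem}
\begin{proof}
By Theorem \ref{th-u}, the martingale solution of Theorem \ref{th-e} is a nonanticipating measurable function of its Wiener process. The same function defines a solution on any other basis. Statement i) holds for the scheme and passes to the limit.

For ii), note that $\rho_{1/n}*\Phi$ satisfies \textbf{(H3)} with the same constant as $\Phi$. By Lemma \ref{lem-uh} and the equation, the $u^{(n)}$ satisfy \eqref{reg} and \eqref{time} uniformly in $n$. We repeat the proof of Theorem \ref{th-e} for the triples $(u^{(n)},u,W)$. Every limit in law consists of two solutions of \eqref{eq} driven by the same Wiener process. They coincide by Theorem \ref{th-u}, so $u^{(n)}-u\to0$ in probability.
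\end{proof}

\section{Appendix}
\subsection{Functions with a one-sided H\"older bound}
Let $\osc_df(x)$ be the essential oscillation of $f$ on $[x-d,x+d]$.

\begin{lemma}\label{lem-osc}
Let $f\in L^\infty(\T)$ satisfy $f(x')-f(x)\le B(x'-x)^\alpha$ for a.e.\ $x<x'\le x+1$. Then, for $0<d\le1$,
\[
\|\osc_df\|_1\le CBd^\alpha,\qquad\|\osc_df\|_p\le CBd^\alpha\log(2/d).
\]
In particular, for fixed $B$, a set of such functions that is bounded in $L^\infty$ is relatively compact in $L^2$.
\end{lemma}
\begin{proof}
The assumed inequality holds for all pairs of Lebesgue points, and we use only such points. Suppose that $f$ drops by at least $a$ across each of $k$ disjoint arcs. By periodicity, it rises by at least $ka$ in total across the complementary arcs. By concavity, $ka\le Bk^{1-\alpha}$.

It follows that, if $\T$ is cut into $n$ equal arcs, the $k$-th largest oscillation of $f$ on these arcs is at most $Bk^{-\alpha}$. We take $n$ comparable to $1/d$ and sum the first and the $p$-th powers over $k\le n$. Compactness follows from the Riesz--Kolmogorov criterion.
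\end{proof}

\subsection{A dyadic estimate for $N_X$}
For $D\in\cP$ and a dyadic scale $d$, put
\[
n_d(D)=\Big(\sum_{0\le j<1/d}|D((j+1)d)-D(jd)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem-haar}
We have $N_X(D)\le CX^{-1/2}\sum_{d\le X}n_d(D)$, where the sum is over dyadic scales. If $D$ is affine on the dyadic intervals of length $d_0\le X$, the terms with $d<d_0$ may be omitted.
\end{lemma}
\begin{proof}
Let $D_d$ be the piecewise affine interpolation of $D$ on $d\mathbb Z$. By the Cauchy--Schwarz inequality, $\Var_{[0,1]}D_X\le X^{-1/2}n_X$.

The difference $D_{d/2}-D_d$ is a periodic sum of tent functions with disjoint interiors of their supports. Over one period their heights $c_j$ satisfy $\sum c_j^2\le n_{d/2}^2$. The tents with $|c_j|>X^{1/2}n_{d/2}$ have total variation at most $2X^{-1/2}n_{d/2}$. The sum of the other tents is bounded by $X^{1/2}n_{d/2}$. Thus $N_X(D_{d/2}-D_d)\le3X^{-1/2}n_{d/2}$.

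Finally, $N_X(D-D_d)\le X^{-1}\sup|D-D_d|$, which tends to zero as $d\to0$. It vanishes for $d=d_0$ in the piecewise affine case.
\end{proof}

\end{document}
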